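\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\def\e{\varepsilon}
\def\O{\Omega}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}}
\def\bfC{\mathbf{C}}
\def\bfA{\mathbf{A}}
\def\Ceff{\mathbf{C}^{\rm eff}}
\def\L{\mathcal{L}}
\def\H{\mathcal{H}}
\def\Q{\mathcal{Q}}
\def\T{\mathcal{T}}
\def\wto{\stackrel{\star}{\rightharpoonup}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Plane elastic media with integrable stiffness and compliance]{Asymptotic analysis of plane elastic media with integrable stiffness and compliance}
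\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider plane elastic media of arbitrary geometry and anisotropy, and assume only that the norms of the elasticity tensors and of their inverses weakly* converge to Radon measures $m$ and $\nu$. We prove that the limit always obeys Hooke's law almost everywhere. We then find the exact condition on the singular parts of $m$ and $\nu$ which excludes non-local effects: the integral of $(\theta_m\theta_\nu)^{-1/2}$ must diverge along every rectifiable arc, where $\theta_m$ and $\theta_\nu$ are the one-dimensional densities of the two measures. For stratified media this is the absence of common atoms.
\end{abstract}

\maketitle

\section{Introduction}

The displacement of a clamped composite under a load $f$ solves
$$
-\dv\big(\bfC_\e\, e(u_\e)\big)=f,
$$
where the elasticity tensor $\bfC_\e$ describes the microstructure. When the contrast becomes infinite as $\e\to0$, two questions come before any computation of effective coefficients.
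\begin{enumerate}[(a)]
\item Is the limit stress still a pointwise linear function of the limit strain?
\item Is the limit problem local, and how can this be read from the coefficients?
\end{enumerate}

Under uniform upper and lower bounds, classical homogenization gives a local limit of the same form. Without bounds, essentially every non-negative quadratic functional vanishing on rigid motions is a limit of three-dimensional elastic energies \cite{CS}. The natural intermediate assumption is that the total stiffness $\int|\bfC_\e|$ and the total compliance $\int|\bfC_\e^{-1}|$ stay bounded. Stresses and strains of bounded energy then converge to measures.

Under this assumption, two situations are understood. The first is that of stratified media. Following the scalar work of Bouchitt\'e and Picard \cite{BP}, Bellieud and Cooper \cite{BC} treated isotropic three-dimensional bodies whose moduli depend on one variable. They computed the limit, a local problem in the space $BD$ of functions with bounded deformation, when the limit measures of stiffness and compliance have no common atom. They also pointed out that a common atom can produce a non-local limit.

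The second situation is that of uniformly coercive media in the plane. Briane \cite{Br} and Briane and Casado-D\'iaz \cite{BCD1} showed that an $L^1$ bound on the conductivity then excludes non-local effects. This was extended to elasticity by Briane and Camar-Eddine \cite{BCE}, to general systems in \cite{BCD2}, and to nonlinear energies in \cite{BCLP}. Coercivity rules out soft layers, and with them the competition between stiff and soft regions found in \cite{BC}.

In this article we answer (a) and (b) in the plane with neither stratification nor coercivity. We assume only that
$$
|\bfC_\e|\,\L^2\wto m,\qquad |\bfC_\e^{-1}|\,\L^2\wto\nu .
$$
The answer to (b) is suggested by a simple model. A thin bar of total stiffness $M$, sliding by an amount $w$ in a sleeve of total compliance $N$, has energy $\int (M|w'|^2+|w|^2/N)\,ds$. It carries a disturbance over the distance $\sqrt{MN}$. We therefore set
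\begin{equation}\label{defkappa}
\kappa(x):=\liminf_{r\to0}\frac{\sqrt{m(B_r(x))\,\nu(B_r(x))}}{2r},
\qquad
\Lambda(\gamma):=\int_\gamma\frac{d\H^1}{\kappa}
\end{equation}
for every rectifiable arc $\gamma$, with $1/0=\infty$. Our main result can be summarized as follows; the precise statements are in Section \ref{secresults}.

\begin{theorem*}
Up to a subsequence, the absolutely continuous parts of the limit stress and strain are related by an effective tensor $\Ceff(x)$, independent of the load and of the boundary conditions. Non-local interactions decay exponentially in the distance defined by $\Lambda$. If $\Lambda(\gamma)=\infty$ for every rectifiable arc, the limit problem is local. Otherwise there are isotropic media with a non-local limit whose singular stiffness and compliance do not exceed those of $m$ and $\nu$.
\end{theorem*}

The main difficulty is to cut off a displacement $u$ whose strain is controlled only in $L^1$. If the full gradient is integrable, $u$ is bounded on most circles, and one can use radial cut-off functions adapted to $u$. This idea is central in \cite{BCD2,BCLP} and, for scalar degenerate equations, in \cite{BS}. It is not directly available here, because Korn's inequality fails in $L^1$ \cite{Or}. We show instead that every path contains a definite length on which $u$ is bounded in terms of its $BD$ norm. This gives Lipschitz cut-off functions whose gradient vanishes where $u$ is large. We assemble them along the level sets of a discrete distance, in the spirit of the decay estimates of Toupin \cite{To} and Agmon \cite{Ag}. For the converse, we build a chain of bars and levers along the arc. The levers are the reason why only the product of the two densities matters.

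We conclude with a comment on the dimension. In three dimensions, thin fibres produce non-local limits while $m$ and $\nu$ are multiples of the Lebesgue measure \cite{BB,BG}. A theorem of the above kind, free of geometric assumptions, is thus specific to the plane. It does not contain the explicit three-dimensional formulae of \cite{BC}.

\section{Notations}\label{secnot}

We denote by $\SS^2$ the space of symmetric $2\times2$ matrices, by $\xi:\xi'$ its inner product, and by $|\bfC|$ the operator norm of a linear map on $\SS^2$. The symbols $\L^2$ and $\H^1$ stand for the Lebesgue measure and the one-dimensional Hausdorff measure. We decompose a Radon measure as $\lambda=\lambda^a\L^2+\lambda^s$, with $\lambda^s$ singular. Weak* convergence is tested against continuous functions with compact support. For $u\in BD$, $Eu$ is the symmetric distributional gradient and $e(u):=(Eu)^a$. All displacements take values in $\RR^2$.

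Balls $B_r(x)$, squares and rectangles are closed, and sides are parallel to the axes. We write $tQ$ for the concentric dilate of a square or an interval $Q$. A \emph{path} is a continuous curve parametrized by a compact interval, and an \emph{arc} is a non-constant injective path. The letters $C,c$ denote positive constants which may change from line to line.

We use three classical facts.

First \cite[Chapter II]{Te}, $BD$ embeds compactly in $L^1$ on a bounded Lipschitz domain, and $\|u\|_{L^1}\le C\|e(u)\|_{L^1}$ if $u\in H^1_0$. For a rectangle $R$ and $u\in H^1(R)$, there is a rigid motion $\rho_R$ such that
\begin{equation}\label{KP}
\int_R|u-\rho_R|\,dx\le C\diam R\int_R|e(u)|\,dx,
\end{equation}
where $C$ depends only on a bound for the aspect ratio of $R$.

Second \cite[Theorems 4.3 and 7.4]{ACD}, if $u\in BD$, then for a.e.\ $x$ there is an affine map $L_x$ such that
\begin{equation}\label{diff}
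e(L_x)=e(u)(x),\qquad \int_{B_r(x)}|u-L_x|\,dy=o(r^3).
\end{equation}

Third \cite[Chapter 2]{AFP}, if $\lambda\ge0$ is a Radon measure and $\gamma$ a rectifiable arc, then
$\theta_\lambda(x):=\lim_{r\to0}\lambda(B_r(x))/2r$ exists and is finite $\H^1$-a.e.\ on $\gamma$. It is the density of the absolutely continuous part of $\lambda$ with respect to $\H^1_{\lfloor\gamma}$. In particular
\begin{equation}\label{kappatheta}
\kappa=\sqrt{\theta_m\theta_\nu}=\sqrt{\theta_{m^s}\theta_{\nu^s}}\qquad\H^1\text{-a.e.\ on }\gamma .
\end{equation}

\section{Setting of the problem and results}\label{secresults}

Let $\O\subset\RR^2$ be a bounded Lipschitz domain, and let $\e$ run through a sequence tending to $0$. Let $\bfC_\e(x)$ be symmetric positive definite maps on $\SS^2$, with $\bfC_\e,\bfC_\e^{-1}\in L^\infty(\O)$ for each $\e$. For $f\in L^\infty(\O)$ we consider
\begin{equation}\label{Pe}
-\dv(\bfC_\e e(u_\e))=f\ \text{ in }\O,\qquad u_\e\in H^1_0(\O).
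\end{equation}
Outside $\O$ we extend $\bfC_\e$ by the identity and displacements by zero. Our only assumption is that, for some Radon measures $m$ and $\nu$ on $\RR^2$,
\begin{equation}\label{H}
|\bfC_\e|\,\L^2\wto m,\qquad|\bfC_\e^{-1}|\,\L^2\wto\nu .
\end{equation}
Up to a subsequence, this means that $\bfC_\e$ and $\bfC_\e^{-1}$ are bounded in $L^1(\O)$.

We write
$$
\sigma_\e(u):=\bfC_\e e(u),\qquad W_\e(u):=\sigma_\e(u):e(u),\qquad F_\e(u):=\int_\O W_\e(u)\,dx,
$$
with $F_\e:=\infty$ on $L^1(\O)\setminus H^1_0(\O)$. If $F_\e$ $\Gamma$-converges to $F$ in $L^1(\O)$, a \emph{recovery sequence} for $u$ is a sequence $u_\e\to u$ with $F_\e(u_\e)\to F(u)<\infty$. A \emph{sequence of local solutions} in an open set $U\subset\O$ is a sequence $v_\e\in H^1(U)$ which converges in $L^1(U)$, has bounded energy $\int_UW_\e(v_\e)\,dx$, and satisfies $-\dv\sigma_\e(v_\e)=f$ in $U$ for some fixed $f\in L^\infty(U)$.

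Let $d(K,K')$ be the infimum of $\Lambda(\gamma)$, defined in \eqref{defkappa}, over the rectifiable arcs joining two disjoint compact sets $K$ and $K'$. We also introduce the $\L^2$-negligible set
$$
Z:=\Big\{x:\ \limsup_{r\to0}\ r^{-4}\,m(B_r(x))\,\nu(B_r(x))=\infty\Big\}.
$$

\begin{theorem}\label{th1}
Assume \eqref{H}. Along a subsequence, the following hold.
\begin{enumerate}[\rm(i)]
\item $F_\e$ $\Gamma$-converges in $L^1(\O)$ to a quadratic form $F$. Its domain $V\subset BD(\RR^2)$ is a Hilbert space for the associated bilinear form $a(\cdot,\cdot)$. The solution to \eqref{Pe} weakly* converges in $BD(\RR^2)$ to the solution to
\begin{equation}\label{Peff}
u\in V,\qquad a(u,v)=\int_\O f\cdot v\,dx\quad\forall v\in V .
\end{equation}
For each $u\in V$ there are measures $W(u)$ and $\sigma(u)$ such that $W_\e(u_\e)\wto W(u)$ and $\sigma_\e(u_\e)\wto\sigma(u)$ for every recovery sequence. Moreover $Eu\ll\nu$ and $\sigma(u)\ll m$.

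\item There is a measurable field $\Ceff$ of symmetric maps on $\SS^2$, with
\begin{equation}\label{bounds}
|\xi|^2/\nu^a\le\Ceff\xi:\xi\le m^a|\xi|^2\quad\text{a.e.\ in }\O,
\end{equation}
such that, for all $u\in V$,
\begin{equation}\label{Hooke}
\sigma(u)^a=\Ceff e(u),\qquad W(u)=\Ceff e(u):e(u)\,\L^2+W(u)_{\lfloor Z}.
\end{equation}
If $v_\e\to v$ is any sequence of local solutions in $U$ and $\sigma$ is a weak* cluster point of $\sigma_\e(v_\e)$, then $\sigma^a=\Ceff e(v)$ a.e.\ in $U$.

\item There are absolute constants $C,c>0$ such that, for all $u\in V$ and all compact sets $K\subset\overline\O\setminus\supp Eu$,
\begin{equation}\label{SV}
W(u)(K)\le C\exp\big(-c\,d(K,\supp Eu)\big)\,F(u).
\end{equation}
\end{enumerate}
\end{theorem}

The left-hand side of \eqref{SV} is energy stored in a region where the limit body is not deformed. It vanishes under the condition
\begin{equation}\label{noarc}
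\Lambda(\gamma)=\infty\quad\text{for every rectifiable arc }\gamma .
\end{equation}

\begin{theorem}\label{th2}
Assume \eqref{H} and \eqref{noarc}. Then the limit given by Theorem \ref{th1} is local, in the following sense.
\begin{enumerate}[\rm(i)]
\item For $u\in V$ and $U$ open, the restrictions of $W(u)$ and $\sigma(u)$ to $U$ depend only on that of $Eu$. In particular $a(u,v)=0$ if $Eu$ and $Ev$ have disjoint supports.
\item Let $u\in V$, let $U\subset\O$ be open, and let $v_\e\in H^1(U)$ converge to $u$ in $L^1(U)$. Then $\liminf\int_UW_\e(v_\e)\,dx\ge W(u)(U)$. If $(v_\e)$ is a sequence of local solutions, then $W_\e(v_\e)\wto W(u)$ and $\sigma_\e(v_\e)\wto\sigma(u)$ in $U$.
\item There is a Borel field $\bfA$ of symmetric maps on $\SS^2$, with $0\le\bfA\le{\rm Id}$, such that
$$
F(u)=\int_\O\bfA e(u):e(u)\,dm\qquad\forall u\in C^1_c(\O).
$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
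Let $m_0,\nu_0$ be finite non-negative singular measures on $\O$ for which \eqref{noarc} fails, and let $l\ge0$. There are isotropic tensors
$$
\bfC_\e\xi=\mu_\e(x)\,(l\tr\xi\,I+2\xi)
$$
satisfying \eqref{H} with $m^s\le m_0$ and $\nu^s\le\nu_0$, whose $\Gamma$-limit is non-local: there exist $u,v\in V$ with disjoint compact supports in $\O$ such that $a(u,v)\ne0$.
\end{theorem}

By \eqref{kappatheta}, condition \eqref{noarc} involves only the singular parts of the two measures, and it is preserved when they decrease. Theorems \ref{th2} and \ref{th3} thus give a characterization.

\begin{corollary}
Let $m_0,\nu_0$ be finite non-negative singular measures on $\O$. All the limits of media satisfying \eqref{H} with $m^s\le m_0$ and $\nu^s\le\nu_0$ are local if and only if
$$
\int_\gamma\frac{d\H^1}{\sqrt{\theta_{m_0}\theta_{\nu_0}}}=\infty\quad\text{for every rectifiable arc }\gamma .
$$
\end{corollary}

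\begin{remark}
Let $\O$ be a rectangle and let the medium depend only on $x_1$, with one-dimensional limit measures $m_1,\nu_1$ having no atoms at the end points. Then $\kappa(x)^2=m_1(\{x_1\})\,\nu_1(\{x_1\})$ in $\O$. Hence \eqref{noarc} is exactly the assumption of \cite{BC,BP} that there is no common atom.

In general, \eqref{noarc} holds if $m^s$ and $\nu^s$ are mutually singular. This includes uniformly coercive media, and those for which either $\bfC_\e$ or $\bfC_\e^{-1}$ is equi-integrable. But the condition allows much more. The measures may share point masses, or both contain $\H^1_{\lfloor K}$ for a nowhere dense compact subset $K$ of a segment. They may even both have positive density on a whole segment, provided $(\theta_m\theta_\nu)^{-1/2}$ is integrable on no subsegment.
\end{remark}

\begin{remark}
For stratified media, the term $W(u)_{\lfloor Z}$ in \eqref{Hooke} corresponds to the interface and Cantor energies of \cite{BC}. For a general geometry we do not obtain a formula for it beyond Theorem \ref{th2} (iii). Note also that Theorem \ref{th3} does not prescribe the absolutely continuous parts of $m$ and $\nu$.
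\end{remark}

When $m$ and $\nu$ have bounded densities, the limit is classical.

\begin{corollary}\label{corclassical}
If $m,\nu\le k\L^2$ for a constant $k$, then $V=H^1_0(\O)$ and \eqref{Peff} is the uniformly elliptic system $-\dv(\Ceff e(u))=f$.

In particular, let $\bfC_\e(x)=\bfC(x/\e)$, where $\bfC$ is a stationary ergodic random field such that $|\bfC|+|\bfC^{-1}|$ is locally bounded and has finite expectation. Then almost surely the whole sequence converges, and $\Ceff$ is constant and deterministic.
\end{corollary}

For energies which control the full gradient, homogenization under such moment conditions is proved in \cite{RR}.

\begin{proof}
Here $Z$ is empty. For $u\in V$, \eqref{bounds}, \eqref{Hooke} and $Eu\ll\nu$ give $Eu\in L^2(\RR^2)$, so $u\in H^1_0(\O)$ by Korn's inequality. Conversely, $C^1_c(\O)\subset V$, and the lower semicontinuity of $F$ gives $H^1_0(\O)\subset V$.

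In the random case, the ergodic theorem gives \eqref{H} with constant densities in $\O$. Let $Q\subset\O$ be a square, and let $v_\e$ minimize the energy in $Q$ with boundary values $\xi x$, $\xi\in\SS^2$. The minimum equals $\int_Q\sigma_\e(v_\e):\xi\,dx$. By Lemma \ref{lemCS} below, every cluster point $v$ of $(v_\e)$ lies in $\xi x+H^1_0(Q)$, and the limit stress is absolutely continuous up to $\partial Q$. By Theorem \ref{th1} (ii), this stress is $\Ceff e(v)$. Hence the minima converge to the minimum for $\Ceff$.

By the subadditive ergodic theorem (see \cite{DMM,RR}), they also converge to $\L^2(Q)\,q(\xi)$ with $q$ deterministic, almost surely for all rational $Q$ and $\xi$. Shrinking $Q$ to a Lebesgue point of $\Ceff$ gives $\Ceff\xi:\xi=q(\xi)$, whatever the subsequence.
\end{proof}

\section{Technical preliminaries and a priori estimates}\label{secapriori}

The main statement of this section collects what follows from general compactness arguments.

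\begin{proposition}\label{propcompact}
Along a subsequence, assertion {\rm(i)} of Theorem \ref{th1} holds. Moreover:
\begin{enumerate}[\rm(a)]
\item $V$ is separable, contains $C^1_c(\O)$, and embeds continuously in $BD(\RR^2)$.
\item The solutions to \eqref{Pe} form recovery sequences. Their limits, for $f\in L^\infty(\O)$, are dense in $V$.
\item The map $\sigma$ is linear and the map $W$ is quadratic. Both are continuous on $V$ for the total variation norm.
\item If $(u_\e)$ is a recovery sequence, $z_\e\to0$ in $L^1(\O)$ and $\sup F_\e(z_\e)<\infty$, then
\begin{equation}\label{orth}
\int_\O\sigma_\e(u_\e):e(z_\e)\,dx\to0 .
\end{equation}
\end{enumerate}
\end{proposition}

We denote by $W(u,v)$ the bilinear map associated with $W$. We first record the basic estimate.

\begin{lemma}\label{lemCS}
Suppose that $W_\e(v_\e)\wto W$, $|\sigma_\e(v_\e)|\wto\mathsf S$ and $|e(v_\e)|\wto\mathsf D$ in a bounded open set $U$, with $W(U)<\infty$. For every Borel set $B\subset U$,
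\begin{equation}\label{CS}
\mathsf S(B)^2\le m(B)W(B),\quad \mathsf D(B)^2\le\nu(B)W(B),\quad \L^2(B)^2\le m(B)\nu(B).
\end{equation}
Consequently $(\mathsf S^a)^2\le m^aW^a$, $(\mathsf D^a)^2\le\nu^aW^a$ and $m^a\nu^a\ge1$ a.e.
\end{lemma}

\begin{proof}
We have $|\bfC\xi|^2\le|\bfC|\,\bfC\xi:\xi$, $|\xi|^2\le|\bfC^{-1}|\,\bfC\xi:\xi$ and $|\bfC||\bfC^{-1}|\ge1$. The Cauchy--Schwarz inequality gives $(\int g\,d\mathsf S)^2\le\int g\,dm\int g\,dW$ for $0\le g\in C_c(U)$, and two similar inequalities. We obtain \eqref{CS} by approximating the indicator of $B$, and the last assertion by differentiation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcompact}]
By \eqref{H} and the Cauchy--Schwarz inequality,
$$
\|u\|_{BD(\RR^2)}\le C\|e(u)\|_{L^1}\le CF_\e(u)^{1/2}\qquad\forall u\in H^1_0(\O).
$$
A subsequence of $F_\e$ $\Gamma$-converges to a lower semicontinuous quadratic form $F$ \cite[Theorems 8.5 and 11.10]{DM}. It satisfies $\|u\|_{BD}\le CF(u)^{1/2}$, so $V$ is complete. Constant sequences show that $C^1_c(\O)\subset V$.

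By equi-coercivity, the minimizers $u_\e$ of $F_\e(u)-2\int f\cdot u$ converge to the solution $u$ to \eqref{Peff}, and $F_\e(u_\e)=\int f\cdot u_\e\to F(u)$. The operator $f\mapsto u$ is the adjoint of the compact injection of $V$ in $L^1(\O)$. It is therefore compact and has dense range. This proves (a) and (b).

Assertion \eqref{orth} follows from $\liminf F_\e(u_\e+tz_\e)\ge\lim F_\e(u_\e)$, valid for all $t\in\RR$. By the parallelogram identity, linear combinations of recovery sequences are recovery sequences. If $(u_\e)$ and $(v_\e)$ recover $u$ and $v$, we thus have
\begin{align*}
\limsup\|W_\e(u_\e)-W_\e(v_\e)\|_{L^1}&\le F(u-v)^{1/2}F(u+v)^{1/2},\\
\limsup\|\sigma_\e(u_\e)-\sigma_\e(v_\e)\|_{L^1}&\le CF(u-v)^{1/2}.
\end{align*}
Extract a further subsequence along which energy densities and stresses converge for a countable dense subset of $V$. These estimates extend the convergence to all of $V$ and prove (c). Finally, \eqref{CS} gives $Eu\ll\nu$ and $\sigma(u)\ll m$.
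\end{proof}

The next lemma relates the distance $d$ to a discrete one. To a square $Q$ of side $r$ we give the weight
\begin{equation}\label{defomega}
\omega(Q):=\frac{r^2}{\sqrt{m(3Q)\,\nu(3Q)}}\le1,
\end{equation}
where the inequality comes from \eqref{CS}. A \emph{chain} is a finite sequence of squares of the grid of mesh $r$ in which consecutive squares intersect. Its weight is the sum of the weights of its squares. Each point belongs to $3Q$ for at most $16$ squares $Q$ of the grid.

\begin{lemma}\label{lemchain}
Let $K,K'$ be disjoint compact sets. Consider chains of mesh $r_n\to0$ and weight at most $T<\infty$, contained in a fixed bounded set. If the distances from their first squares to $K$ and from their last squares to $K'$ tend to $0$, then $d(K,K')\le128\,T$.
\end{lemma}

\begin{proof}
We may assume that the squares of each chain are distinct. Let $\mathcal G$ be a family of grid squares of side $r$ whose triples lie in a set $B$. Two applications of the Cauchy--Schwarz inequality give
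\begin{equation}\label{count}
(r\,\#\mathcal G)^2\le\sum_{\mathcal G}\omega(Q)\sum_{\mathcal G}\sqrt{m(3Q)\nu(3Q)}
\le16\sqrt{m(B)\nu(B)}\,\sum_{\mathcal G}\omega(Q).
\end{equation}
Hence the polygons through the centres of the squares have bounded length. A subsequence converges uniformly to a Lipschitz path, which contains a rectifiable arc $\gamma$ joining $K$ to $K'$. Put the mass $\omega(Q)$ at the centre of each square of the chain. We may assume that these measures converge weakly* to a measure $\lambda$, of mass at most $T$.

Let $x\in\gamma$ and $s<\frac12\diam\gamma$. At least $(s-o(1))/(\sqrt2\,r_n)$ centres lie in $B_s(x)$. Applying \eqref{count} to the corresponding squares, we find
$$
s^2/2\le16\sqrt{m(B_s(x))\,\nu(B_s(x))}\ \lambda(B_s(x)).
$$
Letting $s\to0$ gives $1\le128\,\kappa\,\theta_\lambda$ $\H^1$-a.e.\ on $\gamma$. Therefore $\Lambda(\gamma)\le128\,\lambda(\gamma)\le128\,T$.
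\end{proof}

\section{Cut-off functions and decay of the energy}\label{seccutoff}

The following proposition is the tool on which Theorems \ref{th1} and \ref{th2} rest. The constants in the estimates of this section are absolute.

\begin{proposition}\label{propcutoff}
Let $Q$ be a square of side $r$ and let $u\in H^1(3Q)$. There is a Lipschitz function $\psi:\RR^2\to[0,1]$, equal to $1$ on $2Q$ and to $0$ outside $\frac52Q$, such that a.e.
\begin{equation}\label{cutoff}
|\nabla\psi|\le\frac Cr,\qquad
|u|\,|\nabla\psi|\le\frac C{r^2}\int_{3Q}\Big(|e(u)|+\frac{|u|}r\Big)dx .
\end{equation}
\end{proposition}

Before proving it, we show that every path contains a point at which $u$ is controlled. We descend through the scales along the path. While the path resembles a graph, we use only the strain lying above it, and no strain is counted more than three times. When it becomes steep, it offers many squares, and we restart from one in which the strain density is halved.

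We say that a path \emph{crosses} a square if it lies in it and joins two opposite sides.

\begin{lemma}\label{lemdescent}
Let $\gamma$ be a path crossing a square $S$ of side $r$. Let $u\in C^1(5S)$, let $\lambda\ge|e(u)|\L^2$ be a finite measure on $5S$, and set $q:=\lambda(5S)/r$. There exist $x\in\gamma$ and non-constant sub-paths $\gamma_k$ of $\gamma$, shrinking to $x$, such that
\begin{equation}\label{descent}
|u(x)-\rho_{5S}(x)|\le Cq,\qquad\lambda(\gamma_k)\le10\,q\diam\gamma_k .
\end{equation}
\end{lemma}

\begin{proof}
We prove that either \eqref{descent} holds, or a sub-path of $\gamma$ crosses a square $S'\subset S$ of side $r'\le r/2$ with
\begin{equation}\label{restart}
\lambda(5S')/r'\le q/2,\qquad|\rho_{5S'}-\rho_{5S}|\le Cq\ \text{ on }S'.
\end{equation}
The lemma follows by iterating this alternative, since the errors form a geometric series. If the iteration never stops, the squares shrink to a point $x\in\gamma$. The values at $x$ of their rigid motions tend to $u(x)$, by \eqref{KP} and the regularity of $u$, and the crossing paths serve as $\gamma_k$.

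We shall use the following consequence of \eqref{KP}. Suppose that two rectangles $R,R'$ and their intersection have sides comparable to $s$. Then, within a distance $Cs$ of $R$,
\begin{equation}\label{compare}
|\rho_R-\rho_{R'}|\le\frac Cs\int_{R\cup R'}|e(u)|\,dx .
\end{equation}

\smallskip\noindent\emph{Step 1: rectangles above the path.}
We may assume that $q>0$ and that $\gamma$ joins the vertical sides of $S$. Let $J$ be the base of $S$ and let $\gamma_J:=\gamma$. For each closed dyadic subinterval $I$ of $J$, with parent $\hat I$, choose inductively a sub-path $\gamma_I$ of $\gamma_{\hat I}$ which lies in $I\times\RR$ and joins the two sides of this strip. Let $t_I$ be the maximum of $x_2$ on $\gamma_I$, and set
$$
R_J:=J\times[t_J+r,\,t_J+2r],\qquad R_I:=I\times\big[t_I+|I|,\ t_{\hat I}+2|\hat I|\big].
$$
These rectangles lie in $5S$.

Almost every point $y$ belongs to at most three of them. To see this, let $I_k$ be the dyadic interval of length $r_k:=2^{-k}r$ containing $y_1$. The sequence $d_k:=y_2-t_{I_k}$ is non-decreasing. If $y\in R_{I_k}$, then $d_k\ge r_k$. For $j\ge k+3$ we get $d_{j-1}\ge r_k>2r_{j-1}$, so that $y\notin R_{I_j}$.

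Setting $\delta_I:=|I|^{-1}\int_{R_I}|e(u)|\,dx$, we deduce that $\int_J\sum_{I\ni s}\delta_I\,ds\le3qr$. There is therefore a non-dyadic point $s\in J$ such that
\begin{equation}\label{goods}
\sum_{I\ni s}\delta_I\le10q,\qquad
\lambda\big(5S\cap(I'\times\RR)\big)\le10q\,|I'|\ \text{ for every interval }I'\ni s .
\end{equation}
Indeed, the first condition fails on a set of measure at most $3r/10$. By the maximal inequality on the line, the second fails on a set of measure at most $r/5$.

\smallskip\noindent\emph{Step 2: descent.}
From now on $I_k$ is the dyadic interval of length $r_k$ containing $s$. Let $P_k$ be the smallest rectangle containing $\gamma_{I_k}$; these sets decrease. Let $n\ge1$ be the first index for which the height of $P_n$ exceeds $600\,r_n$, and $n=\infty$ if there is none.

For $k\le n$, the sides of $R_{I_k}$ are comparable to $r_k$, and $P_k$ lies within $Cr_k$ of $R_{I_k}$. Moreover
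$$
R_{I_k}\cap R_{I_{k+1}}\supset I_{k+1}\times[t_{I_k}+r_k,\,t_{I_k}+2r_k].
$$
We apply \eqref{compare} to $5S$ and $R_J$, then to consecutive rectangles, and sum with the help of \eqref{goods}. This gives, for all finite $k\le n$,
\begin{equation}\label{telescope}
|\rho_{R_{I_k}}-\rho_{5S}|\le Cq\quad\text{on }P_k .
\end{equation}
If $n=\infty$, the sets $P_k$ shrink to a point $x\in\gamma$, and $\rho_{R_{I_k}}(x)\to u(x)$. Then \eqref{descent} holds with $\gamma_k:=\gamma_{I_k}$, by \eqref{goods} and \eqref{telescope}.

\smallskip\noindent\emph{Step 3: restart.}
If $n<\infty$, then $P_n$ contains a stack of $600$ squares of side $r_n$. Each is crossed vertically by a sub-path of $\gamma_{I_n}$. Their dilates by $5$ overlap at most six times. They lie in $5S\cap(5I_n\times\RR)$, whose $\lambda$-measure is at most $50qr_n$. One of the squares, $S'$, thus satisfies $\lambda(5S')\le qr_n/2$.

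The smallest rectangle $R$ containing $5S'$ and $R_{I_n}$ has sides comparable to $r_n$, and $\lambda(R)\le50qr_n$. We compare $\rho_{5S'}$ and $\rho_{R_{I_n}}$ with $\rho_R$ by \eqref{compare}. Together with \eqref{telescope}, this proves \eqref{restart}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propcutoff}]
By scaling we take $r=1$. Suppose first that $u\in C^1(3Q)$ and that $M:=\int_{3Q}(|e(u)|+|u|)\,dx>0$. Let $G$ be the set of interior points of $3Q$ where $|u|<C_0M$, with $C_0$ to be chosen. We claim that
\begin{equation}\label{goodlength}
\H^1(\gamma\cap G)\ge c
\end{equation}
for every polygonal path $\gamma$ which starts in $2Q$ and leaves $\frac52Q$.

Passing to a sub-path, we may assume that $\gamma$ crosses a square $S$ of side $1/10$ which meets $2Q$. Then $5S$ lies in the interior of $3Q$. Let $\ell>\H^1(\gamma\cap G)$, and apply Lemma \ref{lemdescent} to
$$
\lambda:=|e(u)|\,\L^2+\frac M\ell\,\H^1_{\lfloor\gamma\cap G}.
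$$
We have $q\le20M$ and $|\rho_{5S}|\le CM$ on $S$. Hence $|u(x)|\le CM$, and $x\in G$ if the absolute constant $C_0$ is large enough. Since $G$ is open, $\gamma_k\subset G$ for large $k$. Therefore
$$
\frac M\ell\diam\gamma_k\le\lambda(\gamma_k)\le200\,M\diam\gamma_k,
$$
which proves \eqref{goodlength} with $c=1/200$.

Let $g(x)$ be the infimum of $\int_\gamma 1_G\,ds$ over the polygonal paths from $2Q$ to $x$. This function is $1$-Lipschitz, vanishes on $2Q$, and is at least $c$ outside $\frac52Q$. It is locally constant where $|u|>C_0M$. Thus $\psi:=(1-g/c)^+$ has the required properties.

For general $u$, take smooth fields $u_j\to u$ in $H^1(3Q)$, with cut-off functions $\psi_j$. Along a subsequence, $\psi_j\to\psi$ uniformly and $u_j\otimes\nabla\psi_j\rightharpoonup u\otimes\nabla\psi$ weakly in $L^2$. The bounds \eqref{cutoff} pass to the limit.
\end{proof}

We now assemble these cut-off functions. Let $U\subset\RR^2$ be bounded and open. Let $u_\e,w_\e\in H^1_{loc}(U)$ have bounded energy in $U$, with $w_\e\to0$ in $L^1(U)$. We call a sequence of Lipschitz functions $\psi_\e:\RR^2\to[0,1]$ \emph{admissible} if their supports lie in a fixed compact subset of $U$ and $|w_\e||\nabla\psi_\e|$ is bounded in $L^\infty$. Consider the condition
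\begin{equation}\label{stat}
\int_U\sigma_\e(u_\e):e(\psi_\e w_\e)\,dx\to0\quad\text{for every admissible sequence }(\psi_\e).
\end{equation}
By \eqref{H}, the fields $\psi_\e w_\e$ have bounded energy, and they tend to $0$ in $L^1$. Hence \eqref{stat} holds if $(u_\e)$ is a sequence of local solutions. By \eqref{orth}, it also holds if $(u_\e)$ is a recovery sequence and the products $\psi_\e w_\e$ belong to $H^1_0(\O)$.

\begin{proposition}\label{propdecay}
Assume \eqref{stat}.
\begin{enumerate}[\rm(i)]
\item If $e(u_\e)=e(w_\e)$ and $W_\e(u_\e)\wto W$ in $U$, then for every compact set $K\subset U$,
$$
W(K)\le C\exp\big(-c\,d(K,\partial U)\big)\,W(U).
$$
\item If \eqref{noarc} holds, then $\sigma_\e(u_\e):e(w_\e)\wto0$ in $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Passing to a subsequence, we assume that $W_\e(u_\e)+W_\e(w_\e)\wto\Theta$ and $p_\e:=\sigma_\e(u_\e):e(w_\e)\wto P$ in $U$.

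Fix a compact set $K\subset U$ and a grid of small mesh $r$. For a square $Q$ of the grid, let $\delta(Q)$ be the infimum of $\sum_{i<n}\omega(Q_i)$ over the chains $Q_0,\dots,Q_n=Q$ such that $Q_0$ meets $K$. Let $T_r$ be the infimum of $\delta(Q)$ over the squares with $3Q\not\subset U$. Stopping a chain at the first such square and using Lemma \ref{lemchain}, we get
\begin{equation}\label{Tr}
\liminf_{r\to0}T_r\ge d(K,\partial U)/128 .
\end{equation}

For $0\le t<T_r$, let $\Q_t:=\{Q:\delta(Q)\le t\}$, and let $K_t\supset K$ be the union of these squares. Let $\psi_\e$ be the maximum, over $Q\in\Q_t$, of the functions given by Proposition \ref{propcutoff} for $w_\e$. For fixed $r$ and $t$ this sequence is admissible, and $\psi_\e=1$ on a fixed neighbourhood of $K_t$.

If $\delta(Q)+\omega(Q)\le t$, all the neighbours of $Q$ belong to $\Q_t$, so $3Q\subset K_t$. Hence only the squares of
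$$
\Q'_t:=\{Q:\ \delta(Q)\le t<\delta(Q)+\omega(Q)\}
$$
contribute to $\nabla\psi_\e$. We use successively \eqref{stat}, \eqref{cutoff} together with $w_\e\to0$, and \eqref{CS}:
\begin{equation}\label{flux}
\begin{aligned}
\limsup_{\e\to0}\Big|\int\psi_\e p_\e\,dx\Big|
&\le\limsup_{\e\to0}\int|\sigma_\e(u_\e)|\,|w_\e|\,|\nabla\psi_\e|\,dx\\
&\le\frac C{r^2}\sum_{Q\in\Q'_t}\limsup_{\e\to0}\int_{3Q}|\sigma_\e(u_\e)|\,dx\int_{3Q}|e(w_\e)|\,dx\\
&\le C\sum_{Q\in\Q'_t}\frac{\Theta(3Q)}{\omega(Q)} .
\end{aligned}
\end{equation}
A given square $Q$ belongs to $\Q'_t$ for a set of values of $t$ of length at most $\omega(Q)$. The weights therefore cancel when \eqref{flux} is integrated in $t$.

\smallskip\noindent\emph{Proof of} (i). Here $\Theta=2W$, and the left-hand side of \eqref{flux} is at least $W(K_t)$. By \eqref{defomega}, $3Q\subset K_{t+1}$ for $Q\in\Q_t$. If $s+L+1<T_r$, integration over $s<t<s+L$ gives
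$$
L\,W(K_s)\le C_1W(K_{s+L+1}).
$$
We take $L=2C_1$ and iterate, to obtain $W(K)\le2^{1-T_r/(L+1)}W(U)$. We conclude by \eqref{Tr}.

\smallskip\noindent\emph{Proof of} (ii). Since $2|p_\e|\le W_\e(u_\e)+W_\e(w_\e)$, the left-hand side of \eqref{flux} is at least $|P(K)|-\Theta(U\setminus K)$. Averaging over $0<t<T_r$ gives
$$
|P(K)|\le\Theta(U\setminus K)+C\,\Theta(U)/T_r .
$$
By \eqref{noarc} and \eqref{Tr}, $T_r\to\infty$. The same argument applies to any open neighbourhood of $K$ contained in $U$. Hence $P(K)=0$ for every $K$, that is, $P=0$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We work along the subsequence of Proposition \ref{propcompact}. The effective tensor is obtained by Tartar's method of oscillating test fields \cite{Ta}. It requires a div-curl lemma, which we prove for the absolutely continuous parts, without assuming \eqref{noarc}.

\begin{lemma}\label{lemdivcurl}
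Let $(u_\e)$ be a sequence of local solutions in $U$. Let $v_\e\in H^1(U)$ have bounded energy and converge to $v$ in $L^1(U)$. If $\sigma_\e(u_\e)\wto\sigma$ and $\sigma_\e(u_\e):e(v_\e)\wto P$, then
$$
P^a=\sigma^a:e(v)\quad\text{a.e.\ in }U .
$$
\end{lemma}

\begin{proof}
Write $\sigma_\e$ for $\sigma_\e(u_\e)$. Along a subsequence,
$$
1+|\sigma_\e|+|e(v_\e)|+|\sigma_\e:e(v_\e)|\wto\Theta .
$$
Fix a point $x$ at which \eqref{diff} holds for $v$, the measures $P$ and $\sigma$ have derivatives $P^a(x)$ and $\sigma^a(x)$, and
\begin{equation}\label{Leb}
|\Theta-\Theta^a(x)\L^2|(B_r(x))=o(r^2).
\end{equation}
Almost every point has these properties. The constants below may depend on $x$. Set $w_\e:=v_\e-L_x$, $w:=v-L_x$ and $P':=P-\sigma:e(L_x)$.

Let $Q_r$ be a small square of side $r$ centred at $x$, with $\Theta(\partial Q_r)=0$. Divide it into $N^2$ squares of side $s=r/N$. Let $\psi_\e$ be the maximum of the functions given by Proposition \ref{propcutoff} for $w_\e$ and these squares. Then $\psi_\e=1$ on $Q_r$. Outside $Q_r$, only the family $\mathcal B$ of the at most $4N$ squares touching $\partial Q_r$ contributes to $\psi_\e$. Testing the equation with $\psi_\e w_\e$ and letting $\e\to0$, we obtain
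$$
|P'(Q_r)|\le C\int_{3Q_r}|w|\,dy+C\sum_{Q\in\mathcal B}\Theta(3Q)\Big(1+\frac{\Theta(3Q)}{s^2}+\frac1{s^3}\int_{3Q}|w|\,dy\Big).
$$
Let $r\to0$ with $N$ fixed. By \eqref{Leb} and \eqref{diff}, $\Theta(3Q)=(9\Theta^a(x)+o(1))s^2$ and $\int_{3Q_r}|w|\,dy=o(s^3)$. Dividing by $r^2$, we find
$$
|P^a(x)-\sigma^a(x):e(v)(x)|\le C/N .
$$
Since $N$ is arbitrary, the lemma is proved.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}
Assertion (i) is contained in Proposition \ref{propcompact}.

\smallskip\noindent\emph{Construction of $\Ceff$.}
Choose a countable $\mathbb Q$-vector space of loads whose solutions $v_j$ to \eqref{Peff} are dense in $V$. Set $\xi_j:=e(v_j)$ and $s_j:=\sigma(v_j)^a$. By Lemmas \ref{lemdivcurl} and \ref{lemCS}, we have a.e.
\begin{equation}\label{recip}
s_j:\xi_k=W(v_j,v_k)^a=s_k:\xi_j,\qquad|s_j|^2\le m^a\,s_j:\xi_j,\qquad|\xi_j|^2\le\nu^a\,s_j:\xi_j .
\end{equation}
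In particular $|s_j|\le m^a|\xi_j|$. For a.e.\ $x$, the map $\xi_j(x)\mapsto s_j(x)$ is therefore well defined, $\mathbb Q$-linear and Lipschitz.

Let $B\subset\O$ be a ball and let $\xi\in\SS^2$. Some $v\in C^1_c(\O)$ has $e(v)=\xi$ in $B$. Approximating $v$ in $V$, we find a sequence of fields $\xi_j$ converging to $\xi$ a.e.\ in $B$. Hence $\{\xi_j(x)\}$ is dense in $\SS^2$ for a.e.\ $x$. The above map extends to a linear map $\Ceff(x)$, which is measurable in $x$ by the same approximation. By \eqref{recip}, it is symmetric and satisfies \eqref{bounds}.

The identities $\sigma(u)^a=\Ceff e(u)$ and $W(u)^a=\Ceff e(u):e(u)$ hold for $u=v_j$. They extend to $V$ by Proposition \ref{propcompact} (a), (c). For a sequence of local solutions with limits $v$ and $\sigma$, we apply Lemma \ref{lemdivcurl} in both orders to its mutual energy with the solutions converging to $v_j$. This gives
$$
\sigma^a:\xi_j=s_j:e(v)=\Ceff e(v):\xi_j\quad\text{a.e., for all }j .
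$$
Thus $\sigma^a=\Ceff e(v)$.

\smallskip\noindent\emph{The singular part of the energy.}
To complete (ii), we show that $W(u)^s$ is carried by $Z$. First, $m^s$ is carried by $Z$. Indeed, $m^a\nu^a\ge1$ gives $\nu(B)\int_Bm^a\,dy\ge\L^2(B)^2$ for every ball $B$, while $m(B_r(x))/\int_{B_r(x)}m^a\,dy\to\infty$ for $m^s$-a.e.\ $x$.

By density we may assume that $u$ is the limit of the solutions $u_\e$ to \eqref{Pe}. Write $W=W(u)$, and let $\mathsf S,\mathsf D$ be as in Lemma \ref{lemCS}, along a subsequence. Let $Q_r$ be a small square of side $r$ centred at $x\in\overline\O$. By \eqref{KP}, there are rigid motions $\rho_\e$ with
$$
\int_{Q_{3r}}|u_\e-\rho_\e|\,dy\le Cr\int_{Q_{3r}}|e(u_\e)|\,dy .
$$
If $x\in\partial\O$ we may take $\rho_\e=0$, because $u_\e$ vanishes on a fixed proportion of $Q_{3r}$. Let $\psi_\e$ be given by Proposition \ref{propcutoff} for $u_\e-\rho_\e$. Testing \eqref{Pe} with $\psi_\e(u_\e-\rho_\e)$, we obtain
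\begin{equation}\label{Cacc}
W(Q_r)\le Cr^{-2}\,\mathsf S(Q_{3r})\,\mathsf D(Q_{3r})+Cr\,\mathsf D(Q_{3r}).
\end{equation}

Let $Y$ be an $\L^2$-negligible Borel set, disjoint from $Z$, which carries the part of $W^s$ outside $Z$. Then $m(Y)=0$, so $\mathsf S(Y)=0$, and \eqref{CS} gives $\mathsf S(Q_{3r})^2\le m(Q_{3r})W(Q_{3r}\setminus Y)$. For $W$-a.e.\ $x\in Y$ we have, as $r\to0$,
$$
W(Q_r\setminus Y)=o(W(Q_r)),\qquad W(Q_r)/r^2\to\infty,\qquad m(Q_r)\nu(Q_r)=O(r^4).
$$
At such a point, \eqref{CS} and \eqref{Cacc} imply $W(Q_r)=o(W(Q_{3r}))$. By iteration $W(Q_r)=o(r^2)$, a contradiction. Hence $W(Y)=0$, and \eqref{Hooke} is proved.

\smallskip\noindent\emph{Proof of \eqref{SV}.}
Let $B$ be an open disc containing $\overline\O$, and let $U:=B\setminus\supp Eu$. In $U$ the field $u$ is locally a rigid motion. If $(u_\e)$ is a recovery sequence, then $w_\e:=u_\e-u$ satisfies $e(w_\e)=e(u_\e)$ in $U$. For admissible $\psi_\e$, the product $\psi_\e w_\e$ belongs to $H^1(\RR^2)$ and vanishes outside $\O$, so it belongs to $H^1_0(\O)$. Proposition \ref{propdecay} (i) therefore applies. Since $\kappa=0$ outside $\overline\O$, we have $d(K,\partial B)=\infty$, and $d(K,\partial U)\ge d(K,\supp Eu)$. \qed

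\subsection{Proof of Theorem \ref{th2}}
(i) By \eqref{noarc} and \eqref{SV}, $W(u)$ is carried by $\supp Eu$. By \eqref{CS}, so is $\sigma(u)$. The assertion follows from linearity and from the inequality $|W(u,v)(B)|^2\le W(u)(B)\,W(v)(B)$.

(ii) We may assume that $(v_\e)$ has bounded energy. Let $(u_\e)$ be a recovery sequence for $u$ and set $w_\e:=v_\e-u_\e$. In the identity
$$
W_\e(v_\e)=W_\e(u_\e)+2\sigma_\e(u_\e):e(w_\e)+W_\e(w_\e),
$$
the middle term weakly* converges to $0$ by Proposition \ref{propdecay} (ii). This gives the lower bound. If the $v_\e$ are local solutions, then also $\sigma_\e(v_\e):e(w_\e)\wto0$. By subtraction $W_\e(w_\e)\to0$ in $L^1_{loc}(U)$, and both convergences follow.

(iii) Let $u\in V$ and $v\in C^1_c(\O)$ have recovery sequences $(u_\e)$ and $(v_\e)$. We apply Proposition \ref{propdecay} (ii) to $w_\e:=v_\e-v$ in a disc containing $\overline\O$, and get
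\begin{equation}\label{Wsigma}
W(u,v)=\sigma(u):e(v).
\end{equation}
Given $U\Subset\O$, choose $v_\xi\in C^1_c(\O)$, linear in $\xi\in\SS^2$, with $e(v_\xi)=\xi$ in $U$. Define $\bfA$ in $U$ by $\sigma(v_\xi)=\bfA\xi\,m$. By (i), this does not depend on the choices. The symmetry of $W$ in \eqref{Wsigma} shows that $\bfA$ is symmetric and that $\sigma(v)=\bfA e(v)\,m$ for all $v\in C^1_c(\O)$. Hence $W(v)=\bfA e(v):e(v)\,m$. Finally, \eqref{CS} gives $|\bfA\xi|^2\le\bfA\xi:\xi$, that is, $0\le\bfA\le{\rm Id}$. \qed

\section{Proof of Theorem \ref{th3}}

Let us outline the construction. Along a polygon close to the arc we build a displacement and a divergence-free stress, both of small energy, which carry a unit amount of work from one end to the other. On the $j$th edge, a bar under tension $T_j$ slides by $w_j=1/T_j$. At each vertex, a lever of negligible cost changes the ratio $T_j/w_j$. Pivoted bars are a standard device in realizability results such as \cite{CS}; the point here is to respect the bounds on stiffness and compliance. The two ends open into sectors with power weights, as in Zhikov's example \cite{Zh}.

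In this section $\kappa$ and $\Lambda$ refer to $(m_0,\nu_0)$. We set $\eta:=1/(48(1+l))$ and fix $\beta\in(0,1)$, to be chosen small. The media are indexed by an integer $n\ge2$ and involve a thickness $h=h_n$. The constants $C$ depend only on $l$. The constants $C'$ may depend on everything except $h$.

\subsection{Choice of a polygon}
Let $\gamma$ be a rectifiable arc with $\Lambda(\gamma)<\infty$. By \eqref{kappatheta}, $\H^1(\gamma\setminus\O)=0$. Passing to sub-arcs, we may assume that $\gamma\subset\O$, that $\Lambda(\gamma)\le\beta$, and that the end points $A,B$ of $\gamma$ realize its diameter. Choose coordinates with $A=(0,0)$ and $B=(b,0)$, $b>0$. The rest of $\gamma$ then lies in the strip $0<x_1<b$. Fix $r_0>0$ such that the balls of radius $30r_0$ about $A$ and $B$ lie in $\O$.

Divide $\gamma$ into $n$ disjoint consecutive pieces $\gamma_i$ of equal length $L$. By the Cauchy--Schwarz inequality and \eqref{kappatheta},
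\begin{equation}\label{Holder}
L^2\le\Lambda(\gamma_i)\int_{\gamma_i}\kappa\,d\H^1\le\Lambda(\gamma_i)\sqrt{m_0(\gamma_i)\,\nu_0(\gamma_i)} .
\end{equation}
Replace each piece by its chord. Move the intermediate vertices by less than $L/2$, within the strip, so that no chord is horizontal and no two are parallel. The union of the chords contains a simple polygonal path from $A$ to $B$, with edges $\Gamma_1,\dots,\Gamma_J$, in which consecutive edges lie on different chords. For large $n$ it lies in $\O$.

If $\Gamma_j$ lies on the chord of $\gamma_i$, set
$$
M_j:=\eta\,\frac{m_0(\gamma_i)}L,\qquad N_j:=\eta\,\frac{\nu_0(\gamma_i)}L,\qquad T_j:=\Big(\frac{M_j}{N_j}\Big)^{1/4},\qquad w_j:=\frac1{T_j}.
$$
Each chord has length at most $2L$. Hence \eqref{Holder} gives
\begin{equation}\label{loss}
\sum_{j=1}^J\H^1(\Gamma_j)\Big(\frac{T_j^2}{M_j}+\frac{w_j^2}{N_j}\Big)=2\sum_{j=1}^J\frac{\H^1(\Gamma_j)}{\sqrt{M_jN_j}}\le\frac{4\beta}\eta .
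\end{equation}
For the same reason, as $n\to\infty$,
\begin{equation}\label{budget}
\begin{gathered}
\text{the weak* cluster points of }\sum_jM_j\H^1_{\lfloor\Gamma_j}\text{ and }\sum_jN_j\H^1_{\lfloor\Gamma_j}\\
\text{are at most }2\eta\,m_0\text{ and }2\eta\,\nu_0,\text{ respectively.}
\end{gathered}
\end{equation}

We add the horizontal half-lines $\Gamma_0$, to the left of $A$, and $\Gamma_{J+1}$, to the right of $B$. On them we set $T_j=w_j=1$. Let $\tau_j$ be the unit tangent to $\Gamma_j$ for the orientation from $A$ to $B$, so that $\tau_0=\tau_{J+1}=e_1$. For $0\le j\le J$, let $p_j$ be the vertex common to $\Gamma_j$ and $\Gamma_{j+1}$. Define two vectors $g_j$ and $d_j$ by
$$
g_j:=T_{j+1}\tau_{j+1}-T_j\tau_j,\qquad d_j\cdot\tau_j=w_j,\qquad d_j\cdot\tau_{j+1}=w_{j+1}.
$$
They are the resultant of the tensions and the displacement of the vertex. Since $T_jw_j=1$ for all $j$, they satisfy the law of the lever
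\begin{equation}\label{lever}
d_j\cdot g_j=0 .
\end{equation}
The line $p_j+\RR g_j$ separates $\Gamma_j$ from $\Gamma_{j+1}$, because $g_j$ is a positive combination of $-\tau_j$ and $\tau_{j+1}$. The \emph{rays} at $p_j$ are the four half-lines from $p_j$ with directions $-\tau_j$, $\tau_{j+1}$ and $\pm g_j$.

Choose $R\ge20$, independent of $h$, such that the $20h$-neighbourhoods of the rays at $p_j$ are pairwise disjoint outside $B_{Rh}(p_j)$. Set $D_j:=B_{4Rh}(p_j)$. We take $h$ so small that $Rh$ is much less than $r_0$, than the lengths of the edges, and than the distances between non-adjacent edges. Let $\T$ be the union of all the edges and of the segments of direction $g_j$ and length $4Rh$ centred at the points $p_j$.

\subsection{The displacement and the stress}
Fix a smooth function $\vartheta:\RR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set $\chi(s):=\vartheta(s/(Rh))$.

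\smallskip\noindent\emph{The displacement.}
Near a ray at $p_j$ with unit direction $t$, write $x=p_j+st+yt^\perp$ and define
$$
v:=(d_j\cdot t)\,t+(d_j\cdot t^\perp)\big(\chi(s)\,t^\perp-y\chi'(s)\,t\big).
$$
A direct computation gives
\begin{equation}\label{ev}
e(v)=-(d_j\cdot t^\perp)\,y\,\chi''(s)\,t\otimes t .
\end{equation}
In $B_{Rh}(p_j)$ the four formulae give $v=d_j$. For $s\ge2Rh$, they give $v=w_k\tau_k$ along the edge $\Gamma_k$, and $v=0$ along $\pm g_j$ by \eqref{lever}. Setting $v:=w_k\tau_k$ along the rest of each edge, we obtain a smooth field on the $20h$-neighbourhood of $\T$. We define the Lipschitz field
$$
u:=\vartheta\big(\dist(\cdot,\T)/h\big)\,v .
$$

\noindent\emph{The stress.}
Near $\Gamma_j$, let $\varphi_0$ be $T_j/2$ times the distance to the line containing $\Gamma_j$. In $D_j$, use the formula for $\Gamma_j$ or for $\Gamma_{j+1}$ according to the side of the line $p_j+\RR g_j$. The two formulae agree on this line. Thus $\varphi_0$ is continuous, and in $D_j$ it is affine on each of the four sectors between the rays.

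Let $k_\delta$ be a standard radial mollifier supported in $B_\delta(0)$. Let $\zeta$ be the convolution of $k_h$ with the indicator of the $5h$-neighbourhood of $\T$. Let $\Xi$ be a cut-off function at scale $h$, equal to $1$ on the balls $B_{3Rh}(p_j)$ and supported in the interior of $\bigcup D_j$. We set
$$
\varphi_1:=(\zeta\varphi_0)*k_{h^2},\qquad\varphi_2:=(\zeta\varphi_0)*k_{h/2},\qquad\varphi:=\Xi\varphi_1+(1-\Xi)\varphi_2 .
$$
The Airy stress $\sigma:=\cof\nabla^2\varphi$ is symmetric and divergence-free.

\smallskip\noindent\emph{The fields along the edges.}
Outside the discs $D_j$, both fields vanish beyond the distance $7h$ from the edges. Near $\Gamma_j$, with $y$ the normal coordinate,
\begin{equation}\label{edge}
u=w_j\,\vartheta(|y|/h)\,\tau_j,\qquad\varphi=T_j\,h\,\Phi(y/h).
\end{equation}
Here $\Phi$ is a fixed smooth even function, with $\Phi(z)=|z|/2$ for $\frac12\le|z|\le3$ and $\Phi(z)=0$ for $|z|\ge7$. Hence $e(u)$ vanishes outside the bands $h<|y|<2h$, and $\sigma$ vanishes inside them. Moreover $|e(u)|\le Cw_j/h$ and $|\sigma|\le CT_j/h$.

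\smallskip\noindent\emph{The fields in the discs.}
Let $D'_j$ be the set of points of $D_j$ within $h^2$ of the rays. Its area is at most $C'h^3$. We have, almost everywhere,
\begin{equation}\label{joint}
\begin{aligned}
&|e(u)|\le C',\qquad|\sigma|\le C'h^{-2}&&\text{in }D'_j,\\
&|e(u)|+|\sigma|\le C'h^{-1},\qquad|e(u)|\,|\sigma|=0\quad&&\text{in }D_j\setminus D'_j .
\end{aligned}
\end{equation}
The bounds on $e(u)$ follow from \eqref{ev} and the definition of $u$. The bounds on $\sigma$ hold because, in $D_j$, the function $\zeta\varphi_0$ is at most $C'h$, its gradient is at most $C'$, and its second derivatives are at most $C'/h$ off the rays.

To check that the product vanishes, let $x\in D_j\setminus D'_j$ with $e(u)(x)\ne0$. Then $\dist(x,\T)\le2h$, so $\zeta=1$ on $B_{2h}(x)$, and $\varphi_1=\varphi_0$ is affine near $x$. If $|x-p_j|<3Rh$, this gives $\sigma(x)=0$. Otherwise $x$ is near an edge, at a place where $v$ is constant. Then $|y|\ge h$, so that $\varphi_2=\varphi_0$ near $x$ as well, and again $\sigma(x)=0$.

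\smallskip\noindent\emph{The two ends.}
Outside the strip, let $s$ be the distance to the strip and let $y:=x_2$. Set
$$
H(s):=\sqrt{h^2+\big((s-4Rh)^+\big)^2},
$$
so that $|H'|\le1$ and $|H''|\le1/H$. The region $s>4Rh$ meets no disc, and no edge other than $\Gamma_0$ and $\Gamma_{J+1}$. There we replace \eqref{edge} by
\begin{equation}\label{ends}
u=\vartheta\Big(\frac s{r_0}\Big)\,\vartheta\Big(\frac{|y|}{H(s)}\Big)\,e_1,\qquad
\varphi=\vartheta\Big(\frac s{r_0}-1\Big)\,H(s)\,\Phi\Big(\frac y{H(s)}\Big).
\end{equation}
Now $u\in W^{1,\infty}$ and $\varphi\in W^{2,\infty}$ have compact support in $\O$. Along the two half-lines, outside the discs and for $s<r_0$, we have $|e(u)|+|\sigma|\le C/H$. As before, $e(u)$ vanishes there outside the bands $H<|y|<2H$, and $\sigma$ vanishes inside them.

\subsection{The medium}
We define $\mu$ as follows.
\begin{itemize}
\item In $D'_j$, $\mu:=h^{-2}$. In $D_j\setminus D'_j$, $\mu:=h$ where $e(u)\ne0$, and $\mu:=1/h$ elsewhere.
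\item Along $\Gamma_j$, $1\le j\le J$, outside the discs: $\mu:=h/N_j$ for $h<|y|<2h$, and $\mu:=M_j/h$ in the rest of $|y|<7h$.
\item Along $\Gamma_0$ and $\Gamma_{J+1}$, outside the discs and for $s<r_0$: $\mu:=\beta\sqrt{H/r_0}$ for $H<|y|<2H$, and $\mu:=\beta^{-1}\sqrt{r_0/H}$ in the rest of $|y|<7H$.
\item Everywhere else, $\mu:=1$.
\end{itemize}
Both $\mu$ and $\mu^{-1}$ are bounded.

Let $O:=\O\cap\{s>r_0\}$, and let $O_A$ and $O_B$ be its left and right parts. We estimate the integral of $\mu|e(u)|^2+\mu^{-1}|\sigma|^2$ over $\O\setminus O$. The discs contribute at most $C'h$, by \eqref{joint}. The edges contribute at most $C\beta$, by \eqref{loss}. The ends contribute at most
$$
C\beta\int_0^{r_0}(r_0H)^{-1/2}ds\le C\beta+C'h^{1/2}.
$$
Therefore
\begin{equation}\label{small}
\int_{\O\setminus O}\big(\mu|e(u)|^2+\mu^{-1}|\sigma|^2\big)dx\le C\beta+C'h^{1/2},
\qquad\int_O|e(u)|^2dx\le C,
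\end{equation}
where the second bound follows from \eqref{ends} by scaling.

We now choose $h=h_n$ so small that $Rh$, and all the terms of the form $C'h$ or $C'h^{1/2}$ in this section, tend to $0$ as $n\to\infty$. We denote the resulting objects by $\mu_n$, $u_n$, $\sigma_n$, $\bfC_n$ and $F_n$.

Let us check the bounds on stiffness and compliance. On the discs, $\int(\mu+\mu^{-1})\,dx\le C'h$. On the two ends, $\int(\mu^2+\mu^{-2})\,dx\le Cr_0^2/\beta^2$, so these parts have absolutely continuous limits. Across $\Gamma_j$,
$$
\int_{-7h}^{7h}\mu\,dy\le12M_j+C'h,\qquad\int_{-7h}^{7h}\mu^{-1}dy\le2N_j+C'h .
$$
Since $|\bfC_n|=2(1+l)\mu_n$ and $|\bfC_n^{-1}|=1/(2\mu_n)$, assumption \eqref{H} holds along a subsequence. By \eqref{budget} and the choice of $\eta$, we have $m^s\le m_0$ and $\nu^s\le\nu_0$. We may assume that $F_n$ $\Gamma$-converges to some $F$.

\subsection{The limit is non-local}
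The fields $u_n$ converge in $L^1(\O)$ to $u_A+u_B$, where $u_A$ and $u_B$ are given by $\vartheta(s/r_0)\vartheta(|y|/s)e_1$ on the left and on the right of the strip respectively, and vanish elsewhere. Their supports are disjoint compact subsets of $\O$. By \eqref{small},
\begin{equation}\label{upper}
F(u_A+u_B)\le\liminf F_n(u_n)\le C .
\end{equation}

Each of the two fields belongs to $V$. Indeed, cover $\overline\O\cap\{x_1\ge b\}$ by finitely many squares whose triples lie in $\{x_1>0\}$. Let $\psi_n$ be the maximum of the functions given by Proposition \ref{propcutoff} for $u_n$ and these squares. Since $(u_n)$ is bounded in $BD$, the fields $\psi_nu_n$ have bounded energy. They converge to $u_B$ in $L^1(\O)$. Hence $u_B\in V$, and $u_A\in V$ by \eqref{upper}.

In $O$, the stresses $\sigma_n$ converge uniformly to the smooth divergence-free field $\sigma_\infty$ obtained from \eqref{ends} with $H(s)=s$. On the lines $s=r_0$ we have $(\sigma_\infty)_{11}=\Phi''(y/r_0)/r_0$. Moreover
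$$
\int_\RR\vartheta(|z|)\,\Phi''(z)\,dz=\Phi'(\tfrac12)-\Phi'(-\tfrac12)=1 .
$$
Integration by parts therefore gives
$$
\int_{O_A}\sigma_\infty:e(u_A)\,dx=1,\qquad\int_{O_B}\sigma_\infty:e(u_B)\,dx=-1 .
$$

Let $(v_n)$ be a recovery sequence for $u_A-u_B$. Since $\mu_n=1$ in $O$, the strains $e(v_n)$ converge weakly in $L^2(O)$, and $\int_O\sigma_n:e(v_n)\,dx\to2$. On the other hand $\int_\O\sigma_n:e(v_n)\,dx=0$, because $\sigma_n$ is divergence-free. By the Cauchy--Schwarz inequality and \eqref{small},
$$
4=\lim_{n\to\infty}\Big(\int_{\O\setminus O}\sigma_n:e(v_n)\,dx\Big)^2\le C\beta\,F(u_A-u_B).
$$
Together with \eqref{upper}, this yields
$$
4\,a(u_A,u_B)=F(u_A+u_B)-F(u_A-u_B)\le C-\frac4{C\beta}.
$$
The constants depend only on $l$, so the right-hand side is negative for small $\beta$. Theorem \ref{th3} is proved. \qed

\end{document}
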